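# On the Existence of Insulator–Metal Transitions due to Self–Doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Hubbard band hybridized with an empty ligand band, at one electron per site, and prove that increasing the hybridization can close the Mott gap. On the honeycomb lattice a Mott insulator turns into a Dirac semimetal, and we determine the critical hybridization up to a constant factor. For dispersionless ligand levels it has been proposed that such a transition requires $U_c<U<2U_c$ and cannot occur for a nested Fermi surface. We construct two-dimensional lattices on which both statements fail. There the hybridization produces the sequence insulator, semimetal, insulator, even if $U_c=0$. We also show that sufficiently narrow bands remain insulating for every hybridization, contrary to the slave-boson and alloy-analog approximations. The proofs use convergent expansions and make no assumption about magnetic order.

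## I. Introduction

A Mott insulator is usually made conducting by chemical doping or by pressure. For $\rm Yb_4As_3$, Fulde, Schmidt and Thalmeier [1] proposed a third route. The correlated orbitals pass part of their charge to other orbitals of the same crystal, while the total number of electrons stays fixed. A minimal Hamiltonian for this self-doping is

$$
H=-\Delta\sum_{i\sigma}n^f_{i\sigma}+\sum_{ij\sigma}\big(t_{ij}f^\dagger_{i\sigma}f_{j\sigma}+\tilde t_{ij}c^\dagger_{i\sigma}c_{j\sigma}\big)
+V\sum_{i\sigma}\big(f^\dagger_{i\sigma}c_{i\sigma}+{\rm h.c.}\big)+U\sum_i n^f_{i\uparrow}n^f_{i\downarrow},\tag{1}
$$

with $\Delta,U>0$, $V\ge0$ and one electron per site.

Blawid, Tuan, Yanagisawa and Fulde [2] called the case $\tilde t=0$ the self-doped Mott system (SMS). They observed that for $V\to\infty$ it becomes a Hubbard model with hopping $t/2$ and repulsion $U/4$. From this they inferred that an insulator-to-metal transition with increasing $V$ is confined to $U_c<U<2U_c$, where $U_c$ is the critical repulsion at $V=0$. In particular it should be absent for nested Fermi surfaces, where $U_c=0$. A Hartree–Fock calculation and a four-site diagonalization supported the last statement. However, their slave-boson theory gave a transition for all $U>U_c$, and the alloy analogy gave a metal for all $V>0$. They left open which findings belong to the model and which to the approximations.

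Blawid [3] later recovered the window $U_c<U<2U_c$ in dynamical mean-field theory with a non-crossing approximation. Related two-band models were treated in dynamical mean-field theory by Ōno, Bulla and Hewson [4] and by Amaricci, de' Medici and Capone [5]. To our knowledge, a self-doping transition of (1) has not been proved on any lattice.

Rigorous results exist for the one-band model. Grover [6] recently proved a Mott gap at large $U$ on any graph. He bounds charged world lines that wind around the imaginary-time circle, an idea used for bosons by Aizenman *et al.* [7]. Giuliani and Mastropietro [8] constructed the weakly interacting semimetal on the honeycomb lattice. Giuliani *et al.* [9] extended this to models without particle–hole symmetry, at a tuned chemical potential.

We build on both methods, with two additions. The world-line argument has to accommodate ligand excitations, whose lines branch and whose amplitudes can exceed the Mott gap. On the conducting side, the tuned chemical potential must be shown to give exactly one electron per site. Otherwise the system would simply be doped.

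Section II states the results. Section III treats the insulator on general lattices. Section IV constructs the semimetal and proves the transition on the honeycomb lattice. Section V gives the counterexamples to the proposed window, and Section VI concludes.

## II. The model

### A. Insulators and semimetals

Let $N_0$ be the number of sites and $E(N)$ the lowest energy with $N$ electrons. We call the system an *insulator with gap $E_g$* if, for every system size, there is a $\mu$ such that

$$E(N_0+q)-E(N_0)-\mu q\ge \tfrac12E_g|q|\quad\text{for all }q.\tag{2}$$

We define $U_c$ as the infimum of the $U$ for which the system with $V=0$ is an insulator.

Our conducting examples are built on a honeycomb torus of $L\times L$ unit cells, $L\ge7$. Its nodes are denoted by $a$ and its adjacency matrix by $A$. The Bloch matrix $A_{\bf k}$ has eigenvalues $\pm\lambda_{\bf k}$, which vanish linearly at the Dirac points $\pm\bf K$. If $L$ is not divisible by 3, the distance from the allowed momenta to $\pm\bf K$ is of order $1/L$.

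Let $d_{a\sigma}$ be orthonormal local orbitals, one per node. We call the system a *Dirac semimetal with hopping $\tau$* if, for every such $L$, there is a $\mu_L$ with two properties. First, all ground states of $H-\mu_LN$ have $N_0$ electrons. Second, the zero-temperature Green's function of the $d$ orbitals satisfies

$$\|G({\bf k},i\omega)-G_0({\bf k},i\omega)\|\le\tfrac1{10}\|G_0({\bf k},i\omega)\|,\qquad G_0=(i\omega-\tau A_{\bf k})^{-1},\tag{3}$$

for all allowed $\bf k$ and all $\omega\neq0$.

Such a system has no charge gap. To see this, put $\omega=\tau\lambda_{\bf k}$ and evaluate (3) in the upper eigenvector of $A_{\bf k}$. This gives ${\rm Re}\,G\le-2/(5\omega)$. The Lehmann representation gives ${\rm Re}\,G\ge-1/[E(N_0+1)-E(N_0)-\mu_L]$. The lower eigenvector bounds the removal energy in the same way. Hence

$$E(N_0+1)+E(N_0-1)-2E(N_0)\le5\tau\min_{\bf k}\lambda_{\bf k}=O(\tau/L).$$

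### B. Results

At an isolated site, the bonding and antibonding levels are split by $D$, and the bonding orbital has $f$ weight $u$:

$$D=\sqrt{\Delta^2+4V^2},\qquad u=\tfrac12(1+\Delta/D)\in[\tfrac12,1].$$

**Theorem 1.** *On the honeycomb lattice let $t_{ij}=tA_{ij}$ and $\tilde t_{ij}=\tilde tA_{ij}$ with $t,\tilde t\ge0$. Put $\tau=ut+(1-u)\tilde t$. There is an absolute constant $c\in(0,1)$ such that, whenever $\max(t,\tilde t,U)\le cD$, the model (1) is*

- *an insulator with gap $u^2U/2$ if $\tau\le cU$;*
- *a Dirac semimetal with hopping $\tau$ if $U\le c\tau$.*

*In particular, if $t\le cU/2$, $U\le c\tilde t/8$ and $\tilde t\le c\Delta$, it is*

$$\text{an insulator for }V\le\sqrt{\frac c2}\;\Delta\sqrt{\frac U{\tilde t}},\qquad\text{a semimetal for }V\ge\sqrt{\frac2c}\;\Delta\sqrt{\frac U{\tilde t}}.\tag{4}$$

The next theorem concerns the SMS itself, with the ligand level above the whole $f$ band.

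**Theorem 2.** *Let $\tilde t=0$, $\Delta\ge5$ and $0<V_1<V_2$. There is a connected, bipartite, periodic lattice in two dimensions with a finite-range hopping matrix $t^0$, $\|t^0\|<4$, and there are constants $U_0,c_1,V_-,V_+>0$, with the following properties.*

*(a) For $t=t^0$ and every $0<U\le U_0$, the SMS is an insulator with gap $c_1U$ for $V\le V_-$ and for $V\ge V_+$. It is a Dirac semimetal for $V_1\le V\le V_2$. Thus the transition occurs although $U_c=0$.*

*(b) There are finite-range matrices $t^1,t^2$ such that the same sequence of phases occurs for $t=t^0+\eta t^1$ and for $t=t^0+\eta t^2$, whenever $0<\eta/c_1\le U\le U_0$. In the first case $c_1\eta\le U_c\le\eta/c_1$, so the transition occurs for arbitrarily large finite $U/U_c$. In the second case the free $f$ electrons have a perfectly nested Fermi surface.*

The insulating half of the argument also tests the two remaining approximations of Ref. [2].

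**Theorem 3.** *On any lattice with at most $z$ hopping partners per site, (1) is an insulator with gap $\min(U,D)/16$ if all $|t_{ij}|,|\tilde t_{ij}|\le c_z\min(U,D)$. Here $c_z>0$ depends only on $z$.*

Since $D\ge\Delta$, sufficiently narrow bands are insulating for every $V$. Neither the slave-boson transition, at $V\to\Delta/\sqrt2$ for $U\to\infty$, nor the alloy-analog transition at $V=0$ takes place there.

### C. Reduction to one active band

Theorems 1 and 2 follow from one scheme. Let every honeycomb node carry one *active* orbital $d_{a\sigma}$ and at most $n_{\rm in}$ *inactive* orbitals $b_{j\sigma}$. Up to a multiple of $N$, let

$$H=H_{\rm in}+H'+\sum_XY_X,\qquad H_{\rm in}=\sum_{j\sigma}e_jb^\dagger_{j\sigma}b_{j\sigma},\qquad|e_j|\ge\Lambda .$$

Here $H'$ is a nearest-neighbour hopping among inactive orbitals with $e_j>0$, of norm at most $y'$ per bond. The index $X$ runs over pairs of nodes at distance at most 3. Each $Y_X$ is Hermitian, conserves $N$, and has norm at most $y$. We assume that $N_0$ equals the number of electrons in the ground state of $H_{\rm in}$ plus one per node.

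We also assume that $H_{\rm in}+H'$ and $\sum Y_X$ are real and invariant under spin rotations and the honeycomb space group. The space group permutes the $d_a$ and maps the inactive orbitals among themselves.

Averaging $Y_X$ over the ground state of $H_{\rm in}$ gives an operator $\bar Y_X$ on the active orbitals. We write

$$\sum_X\bar Y_X={\rm const}+\mu_0N_d+\tau\sum_{aa'\sigma}A_{aa'}d^\dagger_{a\sigma}d_{a'\sigma}+g\sum_a(n_{a\uparrow}-\tfrac12)(n_{a\downarrow}-\tfrac12)+\sum_XR_X,\tag{5}$$

with $\tau\ge0$, $g>0$ and $\|R_X\|\le r$. We enlarge $y$ so that $|\mu_0|,\tau,g,r\le y$.

**Proposition.** *There is an absolute constant $c_0\in(0,1)$, and an $\varepsilon>0$ depending only on $n_{\rm in}$, such that the following holds for $y'\le\varepsilon\Lambda$.*

*(i) If $\tau+r\le c_0g$ and $y^2\le\varepsilon g\Lambda$, then $H$ is an insulator with gap $g/2$.*

*(ii) If $g+r\le c_0\tau$ and $y^2\le\varepsilon\tau\Lambda$, then $H$ is a Dirac semimetal with hopping $\tau$.*

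Both statements concern the full Hamiltonian. The projection (5) enters only through the hypotheses. It will be essential in Section V that $c_0$ does not depend on $n_{\rm in}$.

## III. General lattices

### A. Contour expansion

The following lemma extends the winding argument of Refs. [6,7] to branching world lines with two energy scales.

Consider a finite graph of degree at most $z$, with nodes $a$ and edges $X$. Let $\mathcal H=\sum h_a+\sum T_X$, with Hermitian terms that conserve the electron number. Let $q_a$ be the electron number at $a$ minus a fixed integer. Let $P^0_a+P^1_a+P^2_a=1$ be orthogonal projectors commuting with $h_a$ and $q_a$. Assume

$$P_a^0\ne0,\qquad h_aP^0_a=q_aP^0_a=0,\qquad h_a\ge E_1P_a^1+E_2P^2_a,\qquad0<E_1\le E_2 .$$

For labels $\ell\in\{0,1,2\}^X$ let $P^\ell$ be the product of the corresponding projectors. Put $E_\ell=E_2$ if $\ell$ contains a 2, and $E_\ell=E_1$ otherwise.

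**Lemma.** *There is a $\theta>0$, depending only on $z$, such that*

$$\|P^{\ell'}T_XP^\ell\|\le\theta\sqrt{E_\ell E_{\ell'}}\quad\text{for all }X,\ell,\ell'\tag{6}$$

*implies that the thermal average of $Q=\sum q_a$ tends to zero as $\beta\to\infty$.*

*Proof.* Constants $C$ depend only on $z$.

*Removing nodes.* Delete from $\mathcal H$ all terms that involve a set $S$ of nodes. Call the result $\mathcal H_S$ and its lowest energy $e_S$. We claim that

$$e_\emptyset\le e_S+C\theta E_1|S|.\tag{7}$$

Let $\Psi$ be a normalized ground state of $\mathcal H_S$ with definite electron number, and put $p=\max_{a\notin S}\|P^2_a\Psi\|$. Let $\Phi=P_a^2\Psi$. The terms $T_X$ touching $a$ have total norm at most $C\theta E_2$. Hence $e_S\le e_{S\cup\{a\}}+C\theta E_2$, and

$$\langle\Phi,(\mathcal H_S-e_S)\Phi\rangle\ge(1-C\theta)E_2\|\Phi\|^2 .$$

By the eigenvalue equation the left side equals $-\sum_{X\ni a}\langle\Phi,T_X(1-P_a^2)\Psi\rangle$, summed over the remaining edges. By (6) this is at most $C\theta\|\Phi\|(\sqrt{E_1E_2}+E_2p)$. It follows that $p\le C\theta\sqrt{E_1/E_2}$.

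Now extend $\Psi$ by putting the nodes of $S$ into states with label 0. By (6) and the bound on $p$, each $T_X$ touching $S$ has expectation at most $C\theta E_1$. This proves (7).

*Contours.* Expand ${\rm Tr}\,Qe^{-\beta\mathcal H}$ in the $T_X$ and insert the projectors. At fixed size and $\beta$ the series converges absolutely. Each term is a history of vertices $P^{\ell'}T_XP^\ell$ on the time circle.

A *segment* is an interval with label 1 or 2 between consecutive vertices at a node, or a whole circle with such a label. A *contour* $\gamma$ is a connected component of segments, joined at common vertices. Let $S(x_0)$ be the set of nodes that $\gamma$ occupies at time $x_0$. Nodes with label 0 carry no charge. In each history, $Q$ is therefore the sum over contours of $Q_\gamma=\sum_{a\in S(0)}q_a$.

Fix $\gamma$ and sum over all histories containing it. A vertex outside $\gamma$ cannot touch $S(x_0)$, and is otherwise unrestricted. The sum is thus the trace of $Q_\gamma$ times an ordered product. Its factors are the vertices of $\gamma$ and, for each intervening interval of length $\delta$,

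$$P_S\exp\Big[-\delta\Big(\sum_{a\in S}h_a+\mathcal H_S\Big)\Big],$$

where $P_S$ fixes the labels on $S$.

Every factor conserves the charge on $S(x_0)$, because nodes enter and leave $S$ with label 0. The trace therefore vanishes unless $S(x_0)$ is nonempty at all times.

*Weight of a contour.* Bound the trace by the dimension of the Hilbert space times the operator norm. Use $Z\ge e^{-\beta e_\emptyset}$ and (7). Up to a factor independent of $\beta$, the contribution of $\gamma$ to $|\langle Q\rangle|$ is at most

$$\prod_{\rm vertices}\theta\sqrt{E_\ell E_{\ell'}}\ \prod_{\text{segments }I}e^{-3E_I|I|/4},$$

where $E_I$ is $E_1$ or $E_2$ according to the label. The total length is at least $\beta$, so one third of the exponent supplies a factor $e^{-\beta E_1/4}$.

Relative to $\theta E_1$, a vertex carries a factor $\sqrt{E_2/E_1}$ for each of its two sides on which a label 2 occurs. Consider a connected cluster of label-2 segments with $n'$ vertices. If it misses some time, its first and last vertices carry only one factor each. The cluster then contributes at most $(E_2/E_1)^{n'-1}$. If it covers all times, there may be one more factor $E_2/E_1$. For large $\beta$ the second third of the exponent absorbs it.

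Choose a spanning tree of $\gamma$ that contains a spanning tree of every such cluster. A contour with $n\ge1$ vertices then has weight at most

$$e^{-\beta E_1/4}(\theta E_1)^n\prod_{\text{tree segments }I}\frac{E_I}{E_1}e^{-E_I|I|/4}.$$

Each of the $n-1$ lengths integrates to at most $4/E_1$, and the time of the root gives a factor $\beta$. For a given root edge there are at most $C^n$ trees, including all choices of edges and labels. These data and the times determine $\gamma$. Including the contours without vertices, we get

$$|\langle Q\rangle|\le{\rm const}\cdot e^{-\beta E_1/4}\Big[1+\beta E_1\sum_{n\ge1}(C\theta)^n\Big].$$

For $C\theta<1$ this tends to zero. ∎

Suppose the Lemma applies to $H-\mu N$, with $Q=N-N_0$, for all $\mu$ in an interval of length $E_g$. Then the piecewise linear function $\min_N[E(N)-\mu N]$ has slope $-N_0$ on this interval. This gives (2) at its midpoint. The threshold $\theta$ does not depend on the system size, so neither does the gap.

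### B. Charge gaps

*Proof of part (i) of the Proposition.* Let $|\mu-\mu_0|\le g/4$. The hypotheses imply $y\le\varepsilon\Lambda$, so $|\mu|\le\Lambda/2$. Up to a constant, take

$$h_a=\sum_{j\in a,\sigma}(e_j-\mu)b^\dagger_{j\sigma}b_{j\sigma}+g(n_{a\uparrow}-\tfrac12)(n_{a\downarrow}-\tfrac12)-(\mu-\mu_0)n_a .$$

Give label 2 to states in which the inactive orbitals are not in their ground state. Among the other states, give label 0 to those with $n_a=1$ and label 1 to the rest. Then $E_1=g/4$ and $E_2=\Lambda/2$ are admissible.

The term $T_X$ consists of $Y_X-\bar Y_X+R_X$, the active hopping on $X$, and the part of $H'$ on $X$. Between states without label 2, the operator $Y_X-\bar Y_X$ vanishes, so these blocks have norm at most $2\tau+r$. Blocks with a label 2 on one side have norm $O(y)$, since $H'$ annihilates states without label 2. The remaining blocks have norm $O(y+y')$. Thus (6) holds for small $c_0$ and $\varepsilon$. ∎

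*Proof of Theorem 3.* Measure energies from the bonding level. The Hamiltonian of one site is then $Dn^b+Un^f_\uparrow n^f_\downarrow$, where $n^b$ counts antibonding electrons. Put $g=\min(U,D)/8$.

With two electrons this operator is at least $8g(1-P_d+P_f)$. Here $P_d$ and $P_f$ project on the doubly occupied bonding and $f$ orbitals. These two states have overlap $u$, so $\|P_d-P_f\|=\sqrt{1-u^2}<7/8$. The two-electron energy is therefore at least $g$. With three or four electrons it is at least $D$.

Hence, for $g/4\le\mu\le3g/4$, all other states lie at least $g/4$ above the singly occupied bonding doublet. Apply the Lemma with $P^2_a=0$, $E_1=E_2=g/4$, and the hopping terms as $T_X$. ∎

## IV. Honeycomb lattice

Subsections A–D prove part (ii) of the Proposition, following the multiscale strategy of Refs. [8,9]. Subsection E derives Theorem 1.

In Subsections A–D we set $\tau=1$ and write $H_A=\sum A_{aa'}d^\dagger_{a\sigma}d_{a'\sigma}$. We study the family

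$$\mathcal H(s,\nu)=H_{\rm in}+H'+H_A+s\Big(\sum_XY_X-H_A-\mu_0N\Big)+\nu N,\qquad 0\le s\le1,\quad|\nu|\le\kappa .$$

At $s=1$ this is $H-(\mu_0-\nu)N$.

Constants are chosen in the following order: a large scale ratio $M$, a small $\kappa$, and finally $c_0$ and $\varepsilon$. Constants $C$ are absolute, and constants $C_M$ depend only on $M$. The size $L$ is fixed and not divisible by 3, and $\beta$ is large.

### A. Tree expansion

For a kernel $v$ on space and imaginary time, let $|v|_j$ be the integral of $(1+M^{-j}{\rm diam})|v|$ over all arguments but one, maximized over the remaining one. Here diam is the diameter of the set of arguments. For an even Grassmann action $\mathcal V$ with kernels $v_n$, put $\|\mathcal V\|_{j,h}=\sum_{n\ge2}h^n|v_n|_j$.

A covariance $\Gamma$ has *determinant bound* $\delta$ if

$$\big|\det\big[\langle w_p,w'_q\rangle\,\Gamma(x_p,x'_q)\big]_{p,q\le n}\big|\le\delta^{2n}$$

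for all points $x_p,x'_q$ and all unit vectors $w_p,w'_q$. Free thermal covariances have a universal determinant bound, and the bounds add under sums of covariances [11,12].

Let $\mathcal W(\psi)=-\ln\int d\mu_\Gamma(\tilde\psi)\,e^{-\mathcal V(\psi+\tilde\psi)}$. Its term of order $p$ in $\mathcal V$ obeys

$$\|\mathcal W^{(p)}\|_{j,h}\le\big(C|\Gamma|_j/\delta^2\big)^{p-1}\,\|\mathcal V\|^p_{j,h+2\delta}.\tag{8}$$

Without the weight, this is the tree bound of Refs. [10,11]. We recall its structure to justify the variants used here.

The term is $1/p!$ times a sum over trees on $p$ vertices. Each tree line carries $\Gamma$, and the other contractions form a determinant. A vertex with $n$ legs and $l$ tree lines contributes

$$\frac{n!}{(n-l)!}(h+\delta)^{n-l}\le l!\,\delta^{-l}(h+2\delta)^n,$$

and $\sum_{\rm trees}\prod l!\le p!\,C^{p-1}$. The weight of the result is at most the product of the weights of the vertices and tree lines, which gives (8). The same bound holds for the constant term per unit space-time volume. A field that is not integrated may be given its own parameter $h$, which is not shifted.

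We first integrate out the inactive orbitals. Expanding in $H'$ shows that their covariance has $|\Gamma|_0=O(1/\Lambda)$. The perturbation has norm $O(y)$. The first-order term is the thermal average over these orbitals, which tends to the ground-state average used in (5) as $\beta\to\infty$. By (8), the higher orders are $O(y^2/\Lambda)=O(\varepsilon)$.

Only these errors depend on $n_{\rm in}$. For small $c_0$ and $\varepsilon$, the active field $\psi$ is therefore left with the action

$$\mathcal V_0=\nu\int\bar\psi\psi+\mathcal V',\qquad\|\mathcal V'\|_{0,3\delta_0}\le\kappa^2.\tag{9}$$

Here $\delta_0$ is an absolute constant fixed below. The action is analytic and obeys (9) for complex $|s|\le2$, $|\nu|\le2\kappa$.

### B. Renormalization group

Write $k=(\omega,{\bf k})$, and let $|k|$ be the distance to the nearer of $(0,\pm{\bf K})$. The free covariance is $\Omega^{-1}$, where $\Omega=-i\omega+A_{\bf k}$ and $\|\Omega^{-1}\|\le C/|k|$.

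Take a smooth function $0\le\chi\le1$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Put $\chi_0=1$ and $\chi_j=\chi(M^j|k|)$ for $j\ge1$. Choose $J\ge1$, independently of $\beta$, such that $\chi_{J+1}$ vanishes at all allowed momenta.

Start from $B_0=\Omega^{-1}$ and $\Sigma_0=0$. At step $j$, integrate $\mathcal V_j$ with the covariance $\Gamma_j=(1-\chi_{j+1})B_j$, and call the result $\mathcal W_j$. Let $\sigma_j$ be its quadratic kernel and $\mathcal V_{j+1}$ its part of degree at least four. Absorbing $\sigma_j$ into the remaining Gaussian measure gives

$$\Sigma_{j+1}=\Sigma_j+\sigma_j,\qquad B_{j+1}=\chi_{j+1}\,(\Omega+\Sigma_j+\chi_{j+1}\sigma_j)^{-1}.\tag{10}$$

After step $J$ nothing is left to integrate.

We extend $\sigma_j(k)$ to all real $k$ by Fourier transforming with the shortest representative of each space-time difference, sharing ties equally. This preserves the symmetries, which constrain $\sigma_j(0,\pm{\bf K})$ as follows.

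- Spin rotations make it independent of spin.
- A rotation by $2\pi/3$ multiplies its off-diagonal entries by a nontrivial cube root of unity, so they vanish.
- Inversion, and a mirror that preserves the sublattices, make the four diagonal entries at $\pm\bf K$ equal.
- For real $s,\nu$ the kernel is real, so this common value is real.

Thus there is a single relevant coupling, the number $\nu_j=M^j\Sigma_j(0,{\bf K})$.

Put $\delta_j=\delta_0M^{-j}$ and $\epsilon_j=M^{3j}\|\mathcal V_j\|_{j,3\delta_j}$. We show by induction that, as long as $|\nu_i|\le2\kappa$ for all $i\le j$,

$$\Gamma_j\text{ has determinant bound }\delta_j,\qquad|\Gamma_j|_j\le C_MM^j,\tag{11}$$

$$\epsilon_j\le C\kappa\,(162/M)^j,\qquad|\sigma_j|_j\le CM^{-j}\epsilon_j.\tag{12}$$

*The first covariance.* The covariance $\Gamma_0$ is the free one minus $\chi_1\Omega^{-1}$, which has a bounded Gram constant. Its kernel is bounded, and it decays rapidly because all derivatives of $\Gamma_0(k)$ are integrable. This gives (11) for $j=0$, and (9) gives $\epsilon_0\le C\kappa$.

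*Later covariances.* Let $j\ge1$. The earlier bounds (12) give

$$\int|x|\,|\Sigma_j(x)|\,dx\le\sum_{i<j}M^i|\sigma_i|_i\le C\kappa .$$

Let $\zeta=\chi(M^j|k|/2)$. For each Dirac point, its kernel is a plane wave times a rescaled Schwartz function $b$. This function satisfies $|b(\cdot-x)-b|_j\le CM^{-j}|x|$ for all $x$. Therefore

$$|\zeta\Sigma_j|_j\le CM^{-j}\Big(|\nu_j|+\int|x|\,|\Sigma_j(x)|\,dx\Big)\le C\kappa M^{-j}.$$

The correction to $\Omega$ in $B_j$ is $\Sigma_j-(1-\chi_j)\sigma_{j-1}$. After multiplication by $\zeta$, it has norm at most $C_M\kappa M^{-j}$. By scaling, $|(1-\chi_{j+2})\zeta\,\Omega^{-1}|_j\le C_MM^j$. The inserted cutoffs equal 1 on the support of $\Gamma_j$.

The norm $|\cdot|_j$ is submultiplicative under convolution and does not increase under periodization. For small $\kappa$, a Neumann series thus gives $|\Gamma_j|_j\le C_MM^j$ and $\|\Gamma_j(k)\|\le2\|\Omega^{-1}(k)\|$.

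The allowed frequencies and momenta stay away from the Dirac points by distances of order $1/\beta$ and $1/L$. Hence at most $C\beta L^2\rho^3$ of them satisfy $|k|\le\rho$, for any $\rho$. The squared Gram constant of $\Gamma_j$ is consequently at most

$$\frac C{\beta L^2}\sum_{|k|\le M^{-j}}\frac1{|k|}\le CM^{-2j}.$$

This fixes $\delta_0$ independently of $M$ and proves (11).

*The action.* By (11), the expansion parameter in (8) is at most $C_M\epsilon_j\le\frac12$. Hence $M^{3j}\|\mathcal W_j\|_{j,\delta_j}\le2\epsilon_j$. The quadratic part gives the bound on $\sigma_j$. For the terms of degree at least four, use $3\delta_{j+1}=(3/M)\delta_j$ to get

$$\epsilon_{j+1}\le M^3(3/M)^4\,2\epsilon_j=(162/M)\,\epsilon_j .$$

This closes the induction.

### C. Chemical potential and electron number

For large $M$, the bounds (9) and (12) give

$$\nu_1=M\big[\nu+O(C_M\kappa^2)\big],\qquad|\nu_{j+1}-M\nu_j|\le M\kappa/2\quad(j\ge1).\tag{13}$$

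In the real rectangle $[0,1]\times[-\kappa,\kappa]$, consider the points for which some $j\le J$ has $|\nu_j|>\kappa$. Assign such a point to $O_+$ or $O_-$ according to the sign of the first such $\nu_j$.

By (13), $|\nu_j|=\kappa$ forces $|\nu_{j+1}|>\kappa$ with the same sign. The disjoint sets $O_\pm$ are therefore relatively open. They contain the edges $\nu=\pm\kappa$. A closed set that separates two opposite edges of a rectangle contains a connected set joining the other two. So the complement of $O_+\cup O_-$ connects $s=0$ to $s=1$.

At $s=0$ the action is quadratic, and $\nu_j=M^j\sigma_0(0,{\bf K})$ increases with $\nu$. There the complement is an interval containing $\nu=0$. Hence its component $\mathcal K_\beta$ through the origin reaches $s=1$.

On $\mathcal K_\beta$ all $|\nu_j|\le\kappa$. Start from a complex polydisc of radius $\kappa$ around a point of $\mathcal K_\beta$. By (13) and Cauchy's estimate, shrinking the radius by a factor $C_M$ at each step keeps $|\nu_j|\le2\kappa$. The whole construction is therefore analytic on a polydisc whose radius $\rho_L>0$ does not depend on $\beta$.

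Let $j(k)$ be the last index with $\chi_j(k)=1$. The determinants produced by (10) telescope. Thus $\ln[Z(s,\nu)/Z(0,0)]$ is the sum of the constant terms of all steps and of

$$\sum_k{\rm tr}\ln\big[1+\Omega^{-1}(\Sigma_j+\chi_{j+1}\sigma_j)\big]_{j=j(k)}.$$

Here $O(\beta)$ terms are nonzero, and each argument is within $C_M\kappa$ of the identity. So $\beta^{-1}\ln Z$ is bounded on the polydiscs, uniformly in $\beta$.

These expressions, and the one for $G$ below, agree with the operator quantities order by order at the origin. They are analytic near the connected set $\mathcal K_\beta$. By analytic continuation they agree throughout this neighbourhood.

Now choose a sequence $\beta\to\infty$ along which $\mathcal K_\beta$ converges in the Hausdorff metric. The limit $\mathcal K$ is connected and contains the origin and a point $(1,\nu_*)$. By Vitali's theorem, the ground-state energy of $\mathcal H(s,\nu)$ is analytic near $\mathcal K$.

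As a function of $\nu$, this energy is a minimum of linear functions whose slopes are electron numbers. Differentiability means that all ground states have the same electron number, equal to the derivative. This integer is continuous on $\mathcal K$, hence constant. At the origin it equals $N_0$, since exactly half of the eigenvalues of $A$ are negative and none vanishes. The first property of a semimetal therefore holds with $\mu_L=\mu_0-\nu_*$.

### D. Green's function

Fix $k$ and let $j=j(k)$. The mode $k$ is not integrated before step $j$. Hence $-G=B_j-B_j\Pi B_j$ at $k$, where $\Pi$ is the quadratic kernel obtained by integrating $\mathcal V_j$ with the whole covariance $B_j$.

We already know that $\|\Omega^{-1}(k)\|\le C_MM^j$ and $B_j(k)=\Omega^{-1}(k)[1+O(C_M\kappa)]$. It remains to show that $\|\Pi(k)\|\le C_M\kappa M^{-j}$.

Replace $\psi$ by $\psi+\psi'$ in $\mathcal W_j$, where $\psi'$ is an external field containing only the mode $k$. Continue the recursion, keeping terms up to second order in $\psi'$. At step $i>j$, give $\psi'$ the norm parameter $\frac12\delta_jM^{-3(i-j-1)/4}$. The norm of the action, multiplied by $M^{3i}$, is at most $C_M\kappa$ at $i=j+1$.

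Since $B_i(k)=0$ for $i\ge j+2$, terms of the form $\psi'\psi$ can be dropped from then on. Terms $\psi'^2$ are collected in $\Pi$. The power counting of Subsection B applies to the remaining terms and gives these factors per step:

| term | factor |
|---|---|
| $\psi^n$, $n\ge4$ | $162M^{-1}$ |
| $\psi'\psi^n$, $n\ge3$ | $54M^{-3/4}$ |
| $\psi'^2\psi^n$, $n\ge2$ | $18M^{-1/2}$ |

For large $M$ the scaled norm therefore stays below $C_M\kappa$. Step $i$ adds at most $C_M\kappa M^{-j}M^{-3(i-j)/2}$ to $\Pi(k)$. Summing over $i$ gives the required bound.

Thus $\|G-G_0\|\le C_M\kappa\|G_0\|$ on the polydiscs of Subsection C. They contain $(1,\nu_*)$ for all large $\beta$ in our sequence. Take $C_M\kappa\le1/10$, let $\beta\to\infty$, and let the Matsubara frequencies approach $\omega\ne0$. This gives (3) and proves part (ii) of the Proposition. ∎

### E. The transition

*Proof of Theorem 1.* Take $d=\sqrt u\,f-\sqrt{1-u}\,c$ as the active orbital and $b=\sqrt{1-u}\,f+\sqrt u\,c$ as the inactive one. Then $\Lambda=D$. The hopping amplitudes are

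$$t_{dd}=\tau,\qquad t_{bb}=(1-u)t+u\tilde t,\qquad t_{db}=\sqrt{u(1-u)}\,(t-\tilde t).$$

Let $H'$ be the $bb$ hopping, and put the other two hoppings and the repulsion into the $Y_X$. Then (5) holds with $g=u^2U$, $\mu_0=g/2$ and $r=0$. Since $t_{db}^2\le\tau\max(t,\tilde t)$, we have

$$y'\le2cD,\qquad y^2\le C(\tau+U)\max(t,\tilde t,U)\le Cc\,(\tau+U)D.$$

As $U/4\le g\le U$, both cases follow from the Proposition when $c$ is small. Finally,

$$\frac{V^2}{\Delta^2+4V^2}\le1-u\le\frac{V^2}{\Delta^2}.$$

The upper bound gives $\tau\le cU$ in the first range of (4). The lower bound gives $\tau\ge U/c$ in the second. ∎

Near the transition the ligand weight $1-u$ of the active orbital is of order $U/\tilde t$. For a broad ligand band, a small admixture is thus enough to close the gap.

## V. Vanishing critical repulsion and nested Fermi surface

The window of Ref. [2] comes from comparing $V=0$ with $V=\infty$. On a bipartite lattice the $f$ density is uniform in both limits [13]. In between it need not be. Its Hartree potential can then give a flat band a dispersion proportional to $U$. Such dispersions are known from twisted bilayer graphene [14], and Zhang [15] has discussed their effect on a flat-band Mott transition. We arrange for $V$ to switch this dispersion on and off, and for it to exceed the effective repulsion.

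### A. The lattice

An open chain of $2m-1$ sites with hopping $t_c$ has levels $2t_c\cos\vartheta_l$, where $\vartheta_l=\pi l/2m$ and $1\le l\le2m-1$. Its zero mode has amplitude $\pm m^{-1/2}$ on the $m$ odd sites. Every other mode has total weight $\frac12$ on the odd sites.

Let $m\ge2$. To each honeycomb node $a$ attach a chain with $t_c=1$, whose zero mode we call $|a\rangle$. To each bond $e$ attach one chain with $t_c=2$ and one with $t_c=1$, with zero modes $|p_e\rangle$ and $|q_e\rangle$. For an endpoint $a$ of $e$ put

$$|w_{ae}\rangle=(|p_e\rangle\pm|q_e\rangle)/\sqrt2 ,$$

where the sign is fixed by the sublattice of $a$. For each such pair add one more site $|ae\rangle$, with the hopping

$$|ae\rangle\big(\langle w_{ae}|-\alpha\langle a|\big)+{\rm h.c.},\qquad0<\alpha\le1 .$$

This defines $t^0$. Its graph is connected and bipartite, the odd chain sites forming one sublattice. Every site carries an $f$ and a $c$ orbital with the same $\Delta$, $V$ and $U$.

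The space group permutes the chains and the extra sites. We let the elements that exchange the honeycomb sublattices also reverse the sign of all orbitals on the $q$ chains. With this convention they are symmetries of the SMS.

The nonzero chain modes remain eigenvectors of $t^0$. For each node, the seven vectors $|a\rangle,|w_{ae}\rangle,|ae\rangle$ span an invariant subspace. With $\xi=1+3\alpha^2$, its levels are $0,\pm1,\pm1,\pm\sqrt\xi$, and its zero mode is

$$\phi_a=\xi^{-1/2}\Big(|a\rangle+\alpha\sum_{e\ni a}|w_{ae}\rangle\Big).$$

The $\phi_a$ are orthonormal, and the space group permutes them. The spectrum is symmetric, $\|t^0\|<4$, and all nonzero levels have modulus at least $2/m$.

### B. The active band

An eigenvector of $t^0$ with eigenvalue $x$ hybridizes only with the $c$ orbital of the same shape. The two energies, and the $f$ weight of the lower level, are

$$E_\pm(x)=\tfrac12\Big[x-\Delta\pm\sqrt{(\Delta-x)^2+4V^2}\Big],\qquad u(x)=E_-'(x)=\tfrac12\Big[1+\frac{\Delta-x}{\sqrt{(\Delta-x)^2+4V^2}}\Big].$$

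Let $d_a$ be the lower level belonging to $\phi_a$, and note that $u(0)=u$. All other levels are inactive. We assign the nonzero modes of a bond chain to one endpoint of the bond.

Since $u(x)\ge\frac12$ on the spectrum and $E_+\ge0$, the inactive levels lie at least $\Lambda=1/m$ away from $E_-(0)$, for every $V$. The occupied ones are $E_-(x)$ with $x<0$. By the symmetry of the spectrum, one electron per site leaves exactly one active electron per node. We are in the setting of Section II C, with $H'=0$ and the repulsion as $\sum Y_X$.

The active part of $f_{i\sigma}$ is $\sqrt u\,\tilde d_{i\sigma}$, where $\tilde d_{i\sigma}=\sum_a\phi_a(i)d_{a\sigma}$. Define

$$\delta n_{i\sigma}=\tilde d^\dagger_{i\sigma}\tilde d_{i\sigma}-\tfrac12\sum_a\phi_a(i)^2,\qquad
\bar n_i=\sum_{x<0}u(x)\,\varphi_x(i)^2+\tfrac u2\sum_a\phi_a(i)^2,$$

where $\varphi_x$ runs over the eigenvectors of $t^0$ with negative eigenvalue. Averaging over the inactive orbitals gives

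$$\sum_X\bar Y_X=U\sum_i(u\,\delta n_{i\uparrow}+\bar n_i)(u\,\delta n_{i\downarrow}+\bar n_i).\tag{14}$$

On the odd sites of a node chain, $\delta n_{i\sigma}=(n_{a\sigma}-\frac12)/(\xi m)$. On those of the two chains of a bond $aa'$, it equals $\alpha^2(n_{\pm,\sigma}-\frac12)/(\xi m)$, where $n_\pm$ is the occupation of $(d_a\pm d_{a'})/\sqrt2$. Elsewhere it vanishes. The product terms in (14) therefore give

$$g=\frac{Uu^2}{\xi^2m}\ge\frac U{64m},\qquad r\le\tfrac12\alpha^4g.\tag{15}$$

The terms linear in $\delta n$ give $\mu_0$ and the nearest-neighbour hopping $\tau=Uu\sum_i\phi_a(i)\bar n_i\phi_{a'}(i)$. The product $\phi_a(i)\phi_{a'}(i)$ equals $+\alpha^2/(2\xi m)$ on the odd sites of the $p$ chain and $-\alpha^2/(2\xi m)$ on those of the $q$ chain. A vector in one of the seven-dimensional subspaces has equal weight on these two chains, so it drops out. Only the nonzero chain modes contribute, and

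$$\frac\tau g=\frac{\alpha^2\xi}{4u}\,F_m(V),\qquad F_m(V)=\sum_{l=1}^{m-1}\big[u(-4\cos\vartheta_l)-u(-2\cos\vartheta_l)\big].\tag{16}$$

This ratio does not depend on $U$. The function $F_m$ is continuous and nonnegative. It vanishes at $V=0$, where $u(x)=1$, and as $V\to\infty$, where $u(x)\to\frac12$.

For $V_1\le V\le V_2$ and $-4\le x\le0$, the derivative $u'(x)$ is negative and bounded away from zero. On this interval, therefore, $F_m(V)\to\infty$ uniformly as $m\to\infty$.

### C. The sequence of phases

*Proof of Theorem 2.* Define

$$t^1=\sum_{aa'}A_{aa'}|a\rangle\langle a'|,\qquad t^2=\sum_{aa'}(A^3-A)_{aa'}|a\rangle\langle a'| .$$

Both have the full symmetry and connect nodes at distance at most 3. We include $\eta t^1$ or $\eta t^2$ in the $Y_X$, which adds $O(\eta)$ to $y$ and $r$. The case $\eta=0$ is part (a). Choose the constants in this order.

1. Take $\alpha^4=c_0/2$. By (15), the repulsion contributes at most $c_0g/4$ to $r$.
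2. Take $m$ so large that $\tau\ge2g/c_0$ on $[V_1,V_2]$. This is possible by (16), and it fixes $n_{\rm in}$, $\varepsilon$ and $\Lambda$.
3. Take $V_\pm$ such that $\tau\le c_0g/2$ for $V\le V_-$ and for $V\ge V_+$.
4. Take $c_1\le1/(128m)$ so small that $\eta\le c_1U$ adds at most $c_0g/4$ to $r$.
5. Take $U_0$ so small that $y^2\le\varepsilon g\Lambda$ for $U\le U_0$. This is possible because $y=O(U)$ and $g\ge U/(64m)$, uniformly in $V$.

Part (i) of the Proposition now applies for $V\le V_-$ and $V\ge V_+$, with gap $g/2\ge c_1U$. Part (ii) applies on $[V_1,V_2]$. This proves the sequence of phases in all cases. It also gives $U_c=0$ for $\eta=0$, and $U_c\le\eta/c_1$ otherwise.

For the lower bound on $U_c$, take $t^0+\eta t^1$ with $V=0$ and $U\le c_1\eta$. Now count the projected $\eta$ term as the hopping in (5), so that $\tau=\eta/\xi$. Then $g+r=O(U)$ and $y=O(\eta)$. After decreasing $c_1$ and $U_0$ if necessary, part (ii) shows that the system is gapless. Hence $U_c\ge c_1\eta$.

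Finally consider the free bands of $t^0+\eta t^2$. Diagonalizing $A^3-A$ reduces them to the seven-dimensional problem with an added potential $x|a\rangle\langle a|$, where $x=\pm\eta\lambda_{\bf k}(\lambda_{\bf k}^2-1)$. The middle eigenvalue $e_*(x)$ of this problem is odd in $x$, by the bipartite structure, and $e_*'(0)=1/\xi$. For small $\eta$ the only bands near the Fermi level are thus

$$\pm e_*\big(\eta\lambda_{\bf k}(\lambda_{\bf k}^2-1)\big).$$

They are exact negatives of each other. Apart from the points $\pm\bf K$, their common Fermi surface is the hexagon $\lambda_{\bf k}=1$, whose opposite sides are straight and parallel. The nesting is perfect. ∎

## VI. Conclusion

At a fixed filling of one electron per site, hybridization with an empty band can close a Mott gap. On the honeycomb lattice with a broad ligand band, this happens at $V$ of order $\Delta\sqrt{U/\tilde t}$. It also happens in the SMS, where the ligand levels have no dispersion.

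The proposal of Ref. [2] is thereby confirmed in one respect and corrected in another. The transition exists, and it disappears when the hopping is small compared with $U$ and $\Delta$. The contrary slave-boson and alloy-analog findings are artifacts. But the window $U_c<U<2U_c$ is not a general restriction, and neither $U_c=0$ nor nesting excludes the transition. Both limits $V=0$ and $V=\infty$ can be insulating while a gapless phase lies between them.

The results have limitations. The gapless phase is a semimetal with Fermi points, and we have not computed its conductivity. The constants are not optimized, and we determine neither the order of the transition nor whether other phases intervene. The lattices of Section V have large unit cells with inequivalent sites, which the mechanism requires. Whether the window holds on Bravais lattices, such as the chain or the square lattice, remains open.
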